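\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Existence of polynomial growth harmonic functions]{Existence of polynomial growth harmonic functions on manifolds with nonnegative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the asymptotic cone of a nonnegatively curved open manifold is a ray, then every harmonic function of polynomial growth is constant. The converse is known when the renormalized limit measure is unique and conic. We determine the cone dimensions $k$ for which it holds with no assumption on the measure. It holds for $k\le2$, and hence for all three-manifolds. It fails for every $k\ge3$, even for positively curved manifolds with volume growth $r^{n-\varepsilon}$.
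\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a connected, complete, noncompact manifold with nonnegative Ricci curvature. Yau \cite{Y} proved that positive harmonic functions on $M$ are constant, and the gradient estimate of Cheng and Yau \cite{CY} gives the same conclusion for functions of sublinear growth. Colding and Minicozzi \cite{CM} proved that the harmonic functions of any fixed polynomial growth form a finite-dimensional space. These results do not say when that space contains a nonconstant function. Sormani \cite{So} showed that under linear volume growth it does so only if $M$ splits. Kasue \cite{K} and Carron \cite{C} proved Liouville theorems when geodesic spheres have sublinear diameter.

Suppose now that $M$ has nonnegative sectional curvature. Its blow-downs then converge to a unique metric cone, the \emph{asymptotic cone}, of some dimension $k\le n$. One has $k=n$ exactly when the volume growth is maximal. If the cone is a ray, the Liouville theorem just mentioned applies.

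Ni conjectured that, under positive sectional curvature, nonconstant harmonic functions of polynomial growth exist if and only if the volume growth is maximal; see \cite[Conjecture 1.4]{X}. Sufficiency follows from work of Ding \cite{D} and Xu \cite{X}. Xu disproved necessity by means of the following result \cite[Theorem 1.7]{X}.

\begin{quote}
\emph{Suppose that $\operatorname{Ric}\ge0$, that the tangent cone at infinity is a unique metric cone whose cross-section has positive $\mathcal H^1$-measure, and that the renormalized limit measure is unique and conic of power at least $2$. Then $M$ carries a nonconstant harmonic function of polynomial growth.}
\end{quote}

Huang \cite{H} later obtained dimension counts under closely related hypotheses. Nonnegative sectional curvature gives uniqueness of the cone, but for $k<n$ it does not give uniqueness of the measure. What remains of Ni's existence problem after Xu's work is therefore the following question.

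\begin{enumerate}
\item[Q] Let $M$ have nonnegative sectional curvature, and suppose that its asymptotic cone is not a ray. Must $M$ carry a nonconstant harmonic function of polynomial growth?
\end{enumerate}

In this paper we answer {\bf Q} for each value of $k$.

\begin{theoremx}\label{thm:A}
The answer to {\bf Q} is affirmative for all manifolds with $k$-dimensional asymptotic cone if and only if $k\le2$. Moreover, a complete noncompact three-manifold with nonnegative sectional curvature carries a nonconstant harmonic function of polynomial growth if and only if its asymptotic cone is not a ray.
\end{theoremx}

The two essential cases are treated separately.

\begin{theoremx}\label{thm:B}
Let $M^n$ be complete with nonnegative sectional curvature and a two-dimensional asymptotic cone. Then $M$ carries a nonconstant harmonic function of polynomial growth.
\end{theoremx}

\begin{theoremx}\label{thm:C}
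Let $k\ge3$, $n\ge k+5$ and $\varepsilon>0$. There is a smooth complete hypersurface $M^n\subset\R^{n+1}$ with positive definite second fundamental form such that
\begin{enumerate}
\item its asymptotic cone is the orthant $[0,\infty)^k$;
\item $\operatorname{vol}B(p,r)\ge r^{n-\varepsilon}$ for all large $r$;
\item every harmonic function of polynomial growth on $M$ is constant.
\end{enumerate}
\end{theoremx}

These hypersurfaces have positive curvature operator. By (2), maximal volume growth in the true half of Ni's conjecture cannot be weakened by any power of $r$ when $n\ge8$. We do not decide {\bf Q} in the range $3\le k<n<k+5$. In particular, we do not know whether counterexamples exist for $4\le n\le7$.

Both proofs use blow-down. A limit measure has the form $w\,dx$, where a power of $w$ is concave, and harmonic functions converge to solutions of $\dv(w\nabla u)=0$.

For Theorem \ref{thm:B} we propagate a growth bound from large scales to small ones, following Lin \cite{L}, Ding \cite{D} and Xu \cite{X}. The weight need not be homogeneous, so there is no spectral gap to use. We replace it by approximate positivity of the stream function, which improves at smaller scales by an argument of De Silva and Savin \cite{DS}.

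For Theorem \ref{thm:C} we show that concave weights on the orthant can make any two consecutive eigenvalues of the cross-section coincide. This lets us average consecutive growth rates until the least of them is arbitrarily large. The averaging adapts the method of Bochi and Viana \cite{BV} for Lyapunov exponents. The exact cancellation it needs comes from the change of sign of an eigenfunction around a double eigenvalue \cite{HL}. Varying spectra have recently been used under $\operatorname{Ric}\ge0$ to produce many harmonic functions \cite{O} and unbounded frequency \cite{KM}. Those examples vary the tangent cone and construct particular functions. Here the cone is fixed, and all harmonic functions must be controlled at once.

Section 2 proves Theorem \ref{thm:B}. Section 3 introduces the weights and finds the eigenvalue crossings. Section 4 carries out the averaging. Section 5 constructs the hypersurface and proves Theorem \ref{thm:C}. Section 6 completes the proof of Theorem \ref{thm:A}.

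\section{The case of a two-dimensional cone}

In this section the asymptotic cone $X$ has dimension two. We assume $n\ge3$, since the case $n=2$ is covered by Xu's theorem. Thus $X$ is either a cone over a circle or a plane sector of angle at most $\pi$. We write $o$ for its vertex and $B_r=B(o,r)$.

The rescalings of $M$, with normalized volume measures, subconverge to $\operatorname{RCD}(0,n)$ spaces $(X,\mu)$ with full support. We use two standard facts.
\begin{enumerate}
\item[(F1)] A harmonic function $u$ on a unit ball of an $\operatorname{RCD}(0,n)$ space satisfies $|\nabla u|\le C(r)\osc_{B_1}u$ on $B_r$ for $r<1$ \cite{CY,J}. For every $\epsilon>0$, $\sup_{B_{1/2}}|u|^\epsilon$ is at most $C(\epsilon)$ times the mean of $|u|^\epsilon$ on $B_{3/4}$ \cite{S1}.
\item[(F2)] Along a convergent sequence of such spaces, bounded locally uniform limits of harmonic functions are harmonic. Conversely, a harmonic function on a ball of the limit is, on any smaller concentric ball, a uniform limit of harmonic functions along a subsequence \cite{AH}.
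\end{enumerate}

\subsection{The limit measures}

\begin{lemma}\label{lem:measure}
Every limit measure has the form $f^{n-2}\,dx$, where $f$ is positive and locally concave away from $o$ and $\partial X$. If $X$ is a cone over a circle, then $f$ is constant.
\end{lemma}

\begin{proof}
The measure $\mu$ satisfies the Brunn--Minkowski inequality with exponent $1/n$ \cite{S2}. By Borell's theorem \cite{B}, such a measure on a convex plane set with interior has a density whose $(n-2)$-th root is concave. Apply this to $X$ if it is a sector. Otherwise apply it to small discs away from $o$, and note that $\mu$ has no atom at $o$. In the second case, every nonradial geodesic extends to all of $\R$ without meeting $o$. A positive concave function on $\R$ is constant.
\end{proof}

For a cone over a circle, Theorem \ref{thm:B} now follows from Xu's theorem. From here on $X$ is a sector. Let $x_0$ be the point of its bisector with $|x_0|=1/2$, and put $\delta(x)=\operatorname{dist}(x,\partial X)$.

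Let $\mathcal W$ be the set of weights $w=f^{n-2}$ with $f$ positive and concave in the interior of $X$ and $w(x_0)=1$. It is compact under locally uniform convergence in the interior, and each $(X,w\,dx)$ is $\operatorname{RCD}(0,n)$. Concavity shows that $w$ is nondecreasing along rays from $o$ and that
\begin{equation}\label{eq:wbounds}
c\,\delta^{n-2}\le w\le C,\qquad |\nabla\log w|\le C/\delta\qquad\text{on }B_1.
\end{equation}

\subsection{The stream function}

A harmonic function on $B_1\subset(X,w\,dx)$ is a weak solution of $\dv(w\nabla u)=0$ with zero flux through $\partial X$. Its \emph{stream function} $v$ is defined by $\nabla v=w\nabla^\perp u$ and $v=0$ on $\partial X$. By (F1), $v$ is locally Lipschitz up to $\partial X$. In the interior it satisfies
\begin{equation}\label{eq:stream}
\Delta v-\nabla\log w\cdot\nabla v=0 .
\end{equation}

\begin{lemma}\label{lem:stream}
There are $\eta\in(0,1)$ and $C_0$, depending only on $X$ and $n$, with the following property. Let $w\in\mathcal W$, let $u$ be harmonic on $B_1$, and suppose that $v(x_0)>0$ and $v\ge-\eta v(x_0)$ on $B_1$. Then $v(x_0/4)>0$,
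\[
\osc_{B_{1/2}}u\le C_0\,v(x_0/4),\qquad\text{and}\qquad
v\ge-\tfrac12\eta\,v(x_0/4)\ \text{ on }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Normalize $v(x_0)=1$. By \eqref{eq:wbounds}, the Harnack inequality and the gradient estimate for \eqref{eq:stream} hold with uniform constants on the discs $B(x,\delta(x)/2)$. Applying them along Harnack chains to $v+\eta\ge0$ gives
\begin{equation}\label{eq:chain}
c\,\delta^N\le v+\eta\le C\delta^{-N},\qquad |\nabla u|\le C\delta^{-N}\qquad\text{on }B_{7/8},
\end{equation}
with constants independent of $\eta$. Hence $|u-u(x_0)|\le C\delta^{-N}$. A small power of this bound is integrable, so (F1) gives $\osc_{B_{1/2}}u\le C$. For small $\eta$, \eqref{eq:chain} also gives $v(x_0/4)\ge c_0>0$.

It remains to improve the lower bound. By \eqref{eq:chain}, $v\ge0$ on $B_{7/8}$ wherever $\delta\ge\delta_0:=(\eta/c)^{1/N}$. Consider a point with $|x|=1/2$ and $\delta(x)<\delta_0$. Use coordinates $(s,h)$ along and normal to the nearest edge, so that $x=(s_0,h_0)$. Let $Q$ be the rectangle $|s-s_0|<1/8$, $0<h<\delta_0$.

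From each point of $Q$, segments of a definite length in the directions $\pm\partial_s$ and $\partial_h$ remain in $X$. Concavity therefore gives $|\partial_s\log w|\le C$ and $\partial_h\log w\ge-C$ on $Q$. It follows that, for small $\delta_0$,
\[
b=\eta\,\frac{\cosh\big((s-s_0)/(2\delta_0)\big)}{\cosh\big(1/(16\delta_0)\big)}\,\Big(2-(1-h/\delta_0)^2\Big)
\]
is a supersolution of \eqref{eq:stream} in $Q$. We have $-v\le0$ on the long sides of $Q$, and $-v\le\eta\le b$ on the short sides. Thus $-v(x)\le2\eta/\cosh(1/(16\delta_0))$, which is at most $c_0\eta/2$ for small $\eta$. The maximum principle extends this bound from the arc $|x|=1/2$ to $B_{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

A \emph{state} is a pointed $\operatorname{RCD}(0,n)$ space, with its measure normalized on the unit ball, together with a harmonic function $u$ on that ball such that $u(o)=0$ and $|u|\le1$. We use pointed measured Gromov--Hausdorff convergence, with uniform convergence of the functions on smaller balls. By (F1) and (F2), the isomorphism classes of states form a compact metrizable space. Fix a metric on it.

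If $u$ is nonconstant on $B_{1/4}$, define a new state by multiplying distances by $4$, renormalizing the measure, and dividing $u$ by $\osc_{B_{1/4}}u$. We call this the \emph{rescaled} state. Rescaling is continuous where it is defined.

Let $\mathcal K$ be the set of states that can be written as $(X,w,u)$ with $w\in\mathcal W$ and
\[
v(x_0)\ge\frac1{2C_0},\qquad v\ge-\eta v(x_0)\ \text{ on }B_1 .
\]
When states on $X$ converge, their stream functions converge locally uniformly, after possibly reflecting $X$. Indeed, these functions are locally uniformly Lipschitz, they vanish on $\partial X$, and their gradients converge weakly. So $\mathcal K$ is compact.

The rescaled stream function is $v(x/4)/\big(w(x_0/4)\osc_{B_{1/4}}u\big)$, and $w(x_0/4)\le1$. Lemma \ref{lem:stream} therefore shows that rescaling maps $\mathcal K$ into itself, with a factor $2$ to spare in both inequalities. By compactness there are $\epsilon,c_1>0$ such that every state $(X,w,u)$ within distance $\epsilon$ of $\mathcal K$ has $\osc_{B_{1/4}}u\ge2c_1$ and has its rescaled state in $\mathcal K$.

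It follows that there is $R_0$ with the following property.
\begin{enumerate}
\item[$(*)$] Suppose that $R\ge R_0$ and that a state on $(M,R^{-1}d,p)$ is within distance $\epsilon$ of $\mathcal K$. Then $\osc_{B_{1/4}}u\ge c_1$, and the rescaled state is within distance $\epsilon$ of $\mathcal K$.
\end{enumerate}
Otherwise, counterexamples with $R\to\infty$ would subconverge, by Lemma \ref{lem:measure}, to a state $(X,w,u)$ contradicting the preceding paragraph.

Next, every $w\in\mathcal W$ occurs in a state of $\mathcal K$. To see this, normalize the weights $w_i(x)=w(4x+x_0/i)$, which are positive and Lipschitz on $\overline{B_1}$. Solve $\dv(w_i^{-1}\nabla v_i)=0$ in $B_1$ with boundary values $\delta$. Then $v_i>0$, and $v_i$ is the stream function of a harmonic function $u_i$. By Lemma \ref{lem:stream}, rescaling $u_i-u_i(o)$ gives a state in $\mathcal K$. Its weight tends to $w$, and $\mathcal K$ is closed.

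Apply this to a limit measure of $M$, use (F2), and rescale once. We obtain $R_i\to\infty$ and harmonic functions $U_i$ on $B(p,R_i)$ whose states converge to a point of $\mathcal K$. Iterating $(*)$ gives
\[
\osc_{B(p,R)}U_i\le\frac{2}{c_1}\osc_{B(p,R/4)}U_i
\qquad\text{whenever }R=4^{-l}R_i\ge R_0,\ l\ge0.
\]
Normalize $U_i(p)=0$ and $\osc_{B(p,R_0)}U_i=1$. Then $|U_i|\le C(1+d(p,\cdot))^{\log_4(2/c_1)}$ on $B(p,R_i)$. A subsequence converges locally uniformly to a nonconstant harmonic function of polynomial growth. \qed

\section{Weights on the orthant}

In the next three sections we fix $k\ge3$ and $q=n-k\ge5$. Choose $\gamma>1+\sqrt{13}$ and $\beta>0$ such that
\[
\nu:=k+\gamma+(k-2)\beta\in(n-\varepsilon,n),\qquad\text{and put}\qquad \alpha=\frac{\nu-k}{q}<1 .
\]
Let $X=(0,\infty)^k$, $B_R=X\cap\{|x|<R\}$ and $\Sigma=X\cap\mathbb S^{k-1}$. Write $t=\log|x|$ and $y_i=\log x_i$. The reference weight is
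\[
w_0=(x_1x_2)^{\gamma/2}(x_3\cdots x_k)^\beta .
\]

A \emph{weight} is a smooth positive function $w$ on $X$ such that $\log(w/w_0)$ has finite $C^2$ norm as a function of $y\in\R^k$. It is \emph{admissible} if $f=w^{1/q}$ satisfies, for some $c>0$,
\begin{equation}\label{eq:adm}
D^2f\le-c\,f\sum_i dy_i^2 ,
\end{equation}
where $D^2f$ is the Euclidean Hessian in $x$. For a monomial $f=\prod x_i^{a_i}$ we have $D^2f/f=(\sum a_i\,dy_i)^2-\sum a_i\,dy_i^2$. Since $\alpha<1$, the weight $w_0$ is admissible.

Admissibility is an open condition in the above $C^2$ norm, and it is preserved by convex combinations of the functions $f$. Moreover, if $f$ and $\tilde f$ are admissible and $0\le\chi\le1$, then
\begin{equation}\label{eq:interp}
(1-\chi(t))f+\chi(t)\tilde f
\end{equation}
is admissible provided that $|\chi'|+|\chi''|$ is small enough.

A weight has \emph{period} $\ell\in\mathbb N$ if $w/w_0$ is invariant under $x\mapsto e^\ell x$. It is \emph{homogeneous} if $w/w_0$ is invariant under all dilations.

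\subsection{Restriction operators}

Let $H(B_R)$ be the space of $u\in H^1_{\rm loc}(B_R)$ with $\int(u^2+|\nabla u|^2)w_0<\infty$. Functions smooth up to the boundary are dense, as one sees by contracting towards an interior point and using the concavity of $w_0^{1/q}$. Let $H_0(B_R)$ be the closure of the Lipschitz functions that vanish near $|x|=R$. No condition is imposed on $\partial X$. We call $u\in H(B_R)$ \emph{$w$-harmonic} if $\int w\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in H_0(B_R)$.

The measure $w_0\,dx$ is doubling and satisfies the Poincar\'e inequality. Hence Rellich's theorem and Moser's local boundedness estimate hold \cite{S1}, with constants depending only on a bound for $|\log(w/w_0)|$. Together with Caccioppoli's inequality, they give
\begin{equation}\label{eq:decay}
\int_{B_r}|\nabla u|^2w\le Cr^{\nu-2}\int_{B_1}|\nabla u|^2w\qquad(r<1)
\end{equation}
for $w$-harmonic $u$. Unique continuation holds in $X$, because $w$ is smooth there.

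Let $\mathcal H=H(B_1)/(H_0(B_1)+\R)$, the Hilbert space of boundary values modulo constants. For $u\in H(B_{e^s})$, let $[u]_s\in\mathcal H$ be the class of $u(e^s\,\cdot)$. Each class is $[u]_s$ for a $w$-harmonic $u$, which is unique up to a constant. For $s<s'$ define
\[
T_w(s,s'):\mathcal H\to\mathcal H,\qquad [u]_{s'}\mapsto[u]_s\quad(u\ \text{$w$-harmonic}).
\]
These operators are compact and injective, and $T_w(s,s'')=T_w(s,s')T_w(s',s'')$. The operator $T_w(s,s')$ depends only on $w$ in $\{t<s'\}$.

\begin{lemma}\label{lem:local}
If $|w-\tilde w|\le\delta w_0$ on $\{s-m\le t\le s+\ell\}$, then
\[
\|T_w(s,s+\ell)-T_{\tilde w}(s,s+\ell)\|\le C(\delta+e^{-m}).
\]
Here $C$ depends only on $\ell$ and on bounds for $|\log(w/w_0)|$ and $|\log(\tilde w/w_0)|$.
\end{lemma}

\begin{proof}
Let $u$ and $\tilde u$ be the two harmonic representatives of one class. Then
\[
\int\tilde w|\nabla(u-\tilde u)|^2=\int(\tilde w-w)\nabla u\cdot\nabla(u-\tilde u).
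\]
Split the right side at $t=s-m$, and use \eqref{eq:decay} with $\nu\ge4$ on the inner part.
\end{proof}

Suppose that $w$ has period $\ell$, and put $T_w=T_w(0,\ell)$. List the nonzero eigenvalues of $T_w$ with algebraic multiplicity as $|\mu_1|\ge|\mu_2|\ge\cdots$, adding zeros if there are only finitely many. Set
\[
d_i(w)=-\ell^{-1}\log|\mu_i|,\qquad S_j(w)=d_1(w)+\dots+d_j(w),\qquad S_0=0 .
\]
The value $+\infty$ is allowed. The spectral radius of $\Lambda^jT_w$ is $e^{-\ell S_j}$.

We say that $w$ has a \emph{gap at $j$} if $|\mu_j|>|\mu_{j+1}|$. This holds exactly when $\Lambda^jT_w$ has a nonzero, algebraically simple, strictly dominant eigenvalue $\mu_w$, which is then real. In that case
\begin{equation}\label{eq:top}
(\mu_w^{-1}\Lambda^jT_w)^l\to\e_w\otimes\e_w^*,\qquad \e^*_w(\e_w)=1,
\end{equation}
in norm, where $\e_w$ and $\e_w^*$ are decomposable.

For a homogeneous weight, let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of the weighted Dirichlet form on $\Sigma$, with eigenfunctions $\phi_i$. Separation of variables shows that $T_w$ is diagonal in the basis $[\,|x|^{d_i}\phi_i]_0$, $i\ge1$, with positive eigenvalues, and that $d_i(d_i+\nu-2)=\lambda_i$.

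\subsection{Crossing of eigenvalues}

\begin{lemma}\label{lem:cross}
For each $j\ge1$ there is an admissible homogeneous weight with $\lambda_j=\lambda_{j+1}$.
\end{lemma}

\begin{proof}
For $b>0$ and $0\le s<1$ put
\[
G=(1-s)\sqrt{x_1x_2}+s\,(x_1^{-b}+x_2^{-b})^{-1/b},\qquad w=G^\gamma(x_3\cdots x_k)^\beta .
\]
This is a weight, because $G/\sqrt{x_1x_2}=1-s+s\big(2\cosh\frac{b(y_1-y_2)}2\big)^{-1/b}$. The function $w^{1/q}$ is a monomial of total degree $\alpha<1$ in $G,x_3,\dots,x_k$. Also $dG/G$ is a convex combination of $dy_1$ and $dy_2$, and $D^2G\le-\frac{1-s}4G\,(dy_1-dy_2)^2$. The chain rule now gives \eqref{eq:adm}.

{\bf Step 1: the spectrum.} Write $(x_1,x_2)=\rho(\cos\varphi,\sin\varphi)$ and $g(\varphi)=G(\cos\varphi,\sin\varphi)^\gamma$. Let $Y_i$ be the eigenfunctions of
\[
-(gY')'=\tau(\tau+\gamma)\,gY\qquad\text{on }(0,\pi/2)
\]
with natural boundary conditions, and let $0=\tau_0<\tau_1\le\cdots$ be the corresponding values of $\tau$. They depend continuously on $s$ by the min-max principle. For $s=0$ the $Y_i$ are Jacobi polynomials in $\cos2\varphi$, and $\tau_i=2i$.

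Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$ in $\rho^2,x_3^2,\dots,x_k^2$. The operator $w^{-1}\dv(w\nabla\cdot)$ maps $\rho^{\tau_i}Y_i\mathcal P_m$ to $\rho^{\tau_i}Y_i\mathcal P_{m-1}$. Its kernel consists of $w$-harmonic functions of degree $\tau_i+2m$ and has dimension at least $\dim\mathcal P_m-\dim\mathcal P_{m-1}$. On $\Sigma$, the kernels for $m'\le m$ are mutually orthogonal and lie in $\rho^{\tau_i}Y_i\mathcal P_m$, so they span it. The union of these spaces over $i$ and $m$ has dense span in $L^2(\Sigma,w)$. Thus the degrees $0=d_0<d_1\le\cdots$ are exactly the numbers
\begin{equation}\label{eq:degrees}
\tau_i+2|l|,\qquad i\ge0,\quad l\in\mathbb Z_{\ge0}^{k-2}.
\end{equation}

{\bf Step 2: $\tau_1>4$ for large $b$ and $s$ close to $1$.} The function $g^{1/\gamma}$ is concave and symmetric about $\pi/4$, so $g$ is nondecreasing on $(0,\pi/4]$. Put $\Lambda=4(4+\gamma)$ and solve
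\[
Y(\varphi)=1-\Lambda\int_0^\varphi\!\int_0^a\frac{g(a')}{g(a)}\,Y(a')\,da'\,da\qquad\text{on }[0,\pi/4].
\]
The ratio in the integrand is at most $1$. As $b\to\infty$ and $s\to1$ we have $g\to\sin^\gamma\varphi$, so $Y$ converges uniformly to the solution for that weight. The limit is the restriction to the unit circle of
\[
P=x_1^4-\frac{6}{\gamma+1}x_1^2x_2^2+\frac{3}{(\gamma+1)(\gamma+3)}x_2^4 ,
\]
which satisfies $\Delta P+\gamma x_2^{-1}\partial_2P=0$. The polynomial $P$ is positive for $0\le x_2\le x_1$, $x_1>0$, because $\gamma^2-2\gamma-12>0$. Fix $b$ and $s=s_1$ for which $Y>0$ on $[0,\pi/4]$.

The eigenfunction $Y_1$ vanishes at some $\varphi_0$, and by symmetry we may assume $\varphi_0\le\pi/4$. Then
\[
\big(\tau_1(\tau_1+\gamma)-\Lambda\big)\int_0^{\varphi_0}gY_1^2=\int_0^{\varphi_0}gY^2\big((Y_1/Y)'\big)^2>0 .
\]
Hence $\tau_1>4$.

{\bf Step 3.} Suppose that $\lambda_j<\lambda_{j+1}$ for all $s\in[0,s_1]$. Then the set of labels $(i,l)$ in \eqref{eq:degrees} belonging to $d_0,\dots,d_j$ does not depend on $s$. At $s=0$ it is $\{i+|l|\le N\}$ for some $N\ge1$. It therefore contains a label with $i=1$ and $|l|=N-1$, and omits the labels with $i=0$ and $|l|=N+1$. This forces $\tau_1<4$ at $s_1$, contradicting Step 2.
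\end{proof}

The next lemma is a form of the sign change of \cite{HL}. The independence of products of eigenfunctions is used as in \cite{T}.

\begin{lemma}\label{lem:loop}
For each $j\ge1$ there is a continuous loop $\theta_s$, $0\le s\le2\pi$, of admissible homogeneous weights with a gap at $j$, along which a continuous choice of $\e_{\theta_s}$ changes sign.
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:cross}. Let $E$ be the eigenspace of $\lambda=\lambda_j$, which corresponds to the indices $j-a+1,\dots,j+b$ for some $a,b\ge1$. Let $h\in C^\infty(\overline\Sigma)$. For the weight $\theta(1+\epsilon h)$, the splitting of $\lambda$ to first order in $\epsilon$ is given by the form
\[
Q_h(\phi,\psi)=\int_\Sigma h(\nabla\phi\cdot\nabla\psi-\lambda\phi\psi)\,\theta
=-\frac12\int_\Sigma\nabla h\cdot\nabla(\phi\psi)\,\theta\qquad\text{on }E .
\]
Let $\mathcal Q$ be the space spanned by these forms and the $L^2$ inner product.

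Eigenfunctions are bounded and $\mathcal Q$ is finite-dimensional. By density, $\mathcal Q$ is therefore unchanged if $h$ is allowed to range over the weighted space $H^1(\Sigma)$. Solving a Poisson equation for $h$, we find that $\mathcal Q$ contains $\int V\phi\psi\,\theta$ for every $V\in L^2(\Sigma,\theta)$. Hence it contains $q_x(\phi,\psi)=\phi(x)\psi(x)$ for every $x\in\Sigma$.

Choose $a+b-2$ points whose evaluation functionals on $E$ are independent. Let $Q_0$ be the sum of the corresponding forms $q_x$, with $a-1$ minus signs and $b-1$ plus signs. Its kernel $E_0$ has dimension two, and its zero eigenvalues are in positions $a$ and $a+1$.

Let $\phi,\psi$ be an orthonormal basis of $E_0$. The trace-free part of $q_x|_{E_0}$ is represented by the complex number $(\phi(x)+i\psi(x))^2$. These numbers do not all lie on one real line. Otherwise a rotation of the basis would give $\phi\psi\equiv0$, contrary to unique continuation. So there are $Q_1,Q_2\in\mathcal Q$ whose restrictions to $E_0$ are
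\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

For small $\eta>0$, the $a$-th eigenvalue of $Q_0+\eta(Q_1\cos s+Q_2\sin s)$ is simple. Its eigenvector is close to $-\phi\sin\frac s2+\psi\cos\frac s2$, so it changes sign as $s$ goes from $0$ to $2\pi$. The span of the first $a-1$ eigenvectors stays close to a fixed space.

Realize these forms, modulo the inner product, by $h_s=h_0+\eta(h_1\cos s+h_2\sin s)$. For small $\epsilon>0$ the weights $\theta_s=\theta(1+\epsilon h_s)$ are admissible. By first order perturbation theory they have a gap at $j$, and the span of their eigenfunctions $\phi_1,\dots,\phi_j$ reverses orientation along the loop.
\end{proof}

\section{Averaging of growth rates}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:large}
For every $D$ there is an admissible periodic weight $\omega$ with $d_1(\omega)>D$.
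\end{theorem}

\subsection{Transitions}

\begin{lemma}\label{lem:prod}
Let $K,K_i,K_i'$ be operators on a Hilbert space. Suppose that $\sup_l\|K^l\|$, $\sum\|K_i-K\|$ and $\sum\|K'_i-K\|$ are at most $A$. Then
\[
\|K_1\cdots K_l\|\le C(A),\qquad \|K_1\cdots K_l-K_1'\cdots K_l'\|\le C(A)\sum_{i\le l}\|K_i-K_i'\|.
\]
If $K^l\to\e\otimes\e^*$, then $K_1\cdots K_l\to\mathbf y\otimes\e^*$ for some vector $\mathbf y$.
\end{lemma}

\begin{proof}
In the equivalent norm $\sup_{l\ge0}\|K^lx\|$, the operator $K$ has norm at most $1$. This gives the first bound, and telescoping gives the second. For the last assertion, compare $K_1\cdots K_l$ with $K_1\cdots K_mK^{l-m}$, and let first $l$ and then $m$ tend to infinity.
\end{proof}

Fix $j$ and a period $\ell$. For any weight $w$, put $K_i(w)=\Lambda^jT_w((i-1)\ell,i\ell)$. Let $A$ and $B$ be admissible weights of period $\ell$ with a gap at $j$ and with $\mu_A,\mu_B>0$.

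A \emph{transition} from $A$ to $B$ is an admissible weight $w$ that equals $A$ on $\{t\le0\}$ and $B$ on $\{t\ge m\ell\}$, for some $m\in\mathbb N$. Transitions exist by \eqref{eq:interp}. By Lemma \ref{lem:local}, $\|K_i(w)-\Lambda^jT_B\|$ decays exponentially in $i$. Using \eqref{eq:top} and Lemma \ref{lem:prod}, we may therefore define $\mathbf y(w)$ and $z(w)$ by
\begin{equation}\label{eq:z}
\mu_B^{-l}K_1(w)\cdots K_l(w)\to\mathbf y(w)\otimes\e_B^*,\qquad z(w)=\e_A^*(\mathbf y(w)).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $w_1$ be a transition from $A$ to $B$ and $w_2$ a transition from $B$ to $B'$, with $z(w_1)z(w_2)\ne0$. Then there is a transition $w$ from $A$ to $B'$ such that $z(w)$ has the sign of $z(w_1)z(w_2)$.
\end{lemma}

\begin{proof}
For large $L$, let $w/w_0$ equal $w_1/w_0$ on $\{t\le L\ell\}$, and equal $w_2/w_0$ translated by $L\ell$ on $\{t\ge L\ell\}$. Then $K_i(w)=K_i(w_1)$ for $i\le L$. By Lemma \ref{lem:local}, $\sum_{i\ge1}\|K_{L+i}(w)-K_i(w_2)\|\to0$ as $L\to\infty$. Lemma \ref{lem:prod} and \eqref{eq:z} give
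\[
(\mu_{B'}/\mu_B)^L\,z(w)\to z(w_1)z(w_2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:negative}
For the weight $\theta_0$ of Lemma \ref{lem:loop}, there is a transition from $\theta_0$ to itself with $z<0$.
\end{lemma}

\begin{proof}
Choose $\e_{\theta_s}$ continuously, so that $\e_{\theta_{2\pi}}$ is a negative multiple of $\e_{\theta_0}$. For $|s-s'|$ small, formula \eqref{eq:interp} with a fixed cutoff on $[0,\ell]$ gives a transition $w_{s,s'}$ from $\theta_s$ to $\theta_{s'}$. The two terms in Lemma \ref{lem:local} show that
\[
\sum_i\|K_i(w_{s,s'})-\Lambda^jT_{\theta_{s'}}\|\to0\qquad\text{uniformly as }|s-s'|\to0 .
\]
The convergence in \eqref{eq:top} is uniform along the loop. Hence $z(w_{s,s'})\to1$ uniformly, by Lemma \ref{lem:prod}.

Subdivide the loop and apply Lemma \ref{lem:glue} repeatedly. This gives a transition from $\theta_0$ to $\theta_{2\pi}=\theta_0$ with $z>0$ when $\e_{\theta_{2\pi}}$ is used at the outer end. Using $\e_{\theta_0}$ at both ends reverses the sign.
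\end{proof}

\begin{lemma}\label{lem:nonzero}
For any $A$ and $B$ as above, there is a transition from $A$ to $B$ with $z\ne0$.
\end{lemma}

\begin{proof}
{\bf Step 1: $z$ is a determinant.} Fix $m$ for which transitions exist, and let $w$ be one of them. The limit
\[
\lim_{l\to\infty}\mu_B^{-l}K_{m+1}(w)\cdots K_l(w)\,\e_B
\]
is decomposable, being a limit of decomposable vectors. It is also nonzero. Indeed, by Lemma \ref{lem:prod} a sufficiently remote tail of the normalized product moves $\e_B$ only slightly, and the restriction operators are injective.

Write this limit as $[u_1]_{m\ell}\wedge\dots\wedge[u_j]_{m\ell}$ with $w$-harmonic $u_b$, and write $\e_A^*=\xi_1\wedge\dots\wedge\xi_j$. Then $z(w)$ is the determinant of the matrix $\mathsf M(w)=(\xi_a([u_b]_0))$. Choose $w$, for this $m$, so that the rank $r$ of $\mathsf M(w)$ is maximal, and suppose that $r<j$. After changing bases we may assume $\mathsf M(w)=\operatorname{diag}(I_r,0)$.

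{\bf Step 2: variation of the matrix.} Let $U$ be a ball compactly contained in $X\cap\{0<t<m\ell\}$, and let $h\in C_c^\infty(U)$. For small $\epsilon$, the weight $w^\epsilon=w(1+\epsilon h)$ is again a transition.

In $L^2(X,w;\R^k)$, let $\Pi_l$ be the orthogonal projection onto the gradients of $H_0(B_{e^{l\ell}})$. Let $\Pi$ be the strong limit of $\Pi_l$. Suppose that $u$ is $w$-harmonic on $B_{e^{l\ell}}$, and that $u^\epsilon$ is $w^\epsilon$-harmonic with the same boundary values. Then $\nabla u^\epsilon=\nabla u-\epsilon\Pi_l(h\nabla u^\epsilon)$. Letting $l\to\infty$, we see that the functions associated with $w^\epsilon$ in Step 1 can be taken to satisfy
\[
\nabla u_b^\epsilon=\sum_{i\ge0}(-\epsilon\Pi h)^i\nabla u_b\qquad\text{on }B_{e^{m\ell}} .
\]

The functional $\nabla\psi\mapsto\xi_a([\psi]_0)$ is bounded on the range of $\Pi$. Let $\nabla v_a$ represent it. Then
\begin{equation}\label{eq:Mexp}
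\mathsf M(w^\epsilon)_{ab}=\mathsf M(w)_{ab}-\epsilon\langle h\nabla u_b,\nabla v_a\rangle+\epsilon^2\langle\Pi(h\nabla u_b),h\nabla v_a\rangle+O(\epsilon^3).
\end{equation}

The function $v_a$ solves $\dv(w\nabla v_a)=0$ in the connected set $X\cap\{t>0\}$. It is not constant there. Otherwise $[v_a]_0=0$, so that $\|\nabla v_a\|^2=\xi_a([v_a]_0)=0$ and $\xi_a=0$. By unique continuation, $\nabla u_j$ and $\nabla v_j$ are both nonzero on a dense open subset of $U$.

{\bf Step 3: an oscillating variation.} Since $\mathsf M(w^\epsilon)$ has rank at most $r$, the Schur complement of its upper left block vanishes. The coefficient of $\epsilon^2$ in the $(j,j)$ entry of this complement gives, by \eqref{eq:Mexp},
\begin{equation}\label{eq:schur}
\langle\Pi(h\nabla u_j),h\nabla v_j\rangle=\sum_{a\le r}\langle h\nabla u_a,\nabla v_j\rangle\langle h\nabla u_j,\nabla v_a\rangle .
\end{equation}
This holds for all $h\in C_c^\infty(U)$. Take $h=\chi\cos(N\zeta\cdot x)$, where $\chi\in C_c^\infty(U)$ and $|\zeta|=1$. As $N\to\infty$, the right side of \eqref{eq:schur} tends to zero.

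For the left side, write $\chi\nabla u_j=\chi(\zeta\cdot\nabla u_j)\zeta+Z$ with $Z\perp\zeta$. Up to an error $O(1/N)$, the field $\chi(\zeta\cdot\nabla u_j)\zeta\cos(N\zeta\cdot x)$ is the gradient of $N^{-1}\chi(\zeta\cdot\nabla u_j)\sin(N\zeta\cdot x)$. Up to the same error, $wZ\cos(N\zeta\cdot x)$ is the divergence of the antisymmetric tensor
\[
N^{-1}w\,(Z\otimes\zeta-\zeta\otimes Z)\sin(N\zeta\cdot x),
\]
and this divergence is itself divergence free. Therefore
\[
\Pi(h\nabla u_j)=\chi(\zeta\cdot\nabla u_j)\,\zeta\cos(N\zeta\cdot x)+O(1/N)\qquad\text{in }L^2 .
\]
Passing to the limit in \eqref{eq:schur} gives $\int\chi^2(\zeta\cdot\nabla u_j)(\zeta\cdot\nabla v_j)\,w=0$ for all $\chi$ and $\zeta$. This is impossible near a point where both gradients are nonzero. Hence $r=j$.
\end{proof}

\subsection{Closing one gap}

\begin{proposition}\label{prop:exchange}
Let $\omega$ be admissible and periodic, and let $j\ge1$. Suppose that real numbers $s_1,\dots,s_N$ satisfy $s_i<S_i(\omega)$. Then there is an admissible periodic weight $\omega'$ with no gap at $j$ such that $s_i<S_i(\omega')$ for all $i\le N$.
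\end{proposition}

\begin{proof}
We may assume that $\omega$ has a gap at $j$. After doubling its period $\ell$, we may also assume $\mu_\omega>0$.

By Lemma \ref{lem:nonzero}, there are transitions with $z\ne0$ from $\omega$ to $\theta_0$ and from $\theta_0$ to $\omega$. Join them by Lemma \ref{lem:glue}, once directly and once with the transition of Lemma \ref{lem:negative} in between. This gives two transitions $w^0,w^1$ from $\omega$ to itself with $z(w^0)z(w^1)<0$. Taking convex combinations of their $q$-th roots, connect them by a path of transitions $w^\sigma$, $0\le\sigma\le1$, with a common $m$.

For $L>m$, let $w^{\sigma,L}$ be the weight of period $L\ell$ that equals $w^\sigma$ on $\{0\le t\le L\ell\}$. It is admissible, and it agrees with $w^\sigma$ on $\{-(L-m)\ell\le t\le L\ell\}$. Lemmas \ref{lem:local} and \ref{lem:prod} therefore give
\[
\mu_\omega^{-L}\Lambda^jT_{w^{\sigma,L}}\to\mathbf y(w^\sigma)\otimes\e_\omega^*\qquad\text{as }L\to\infty .
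\]
For $\sigma=0$ and $\sigma=1$, the limit has the single nonzero eigenvalue $z(w^\sigma)$. So for large $L$ the weights $w^{0,L}$ and $w^{1,L}$ have a gap at $j$, and their dominant eigenvalues have opposite signs. Along a continuous family with a gap at $j$, the dominant eigenvalue is real, nonzero and continuous. Hence $w^{\sigma,L}$ has no gap at $j$ for some $\sigma=\sigma(L)$.

Finally choose $s_i'$ with $s_i<s_i'<S_i(\omega)$. The operator $e^{\ell s_i'}\Lambda^iT_\omega$ has bounded powers. Lemmas \ref{lem:local} and \ref{lem:prod} give $\|\Lambda^iT_{w^{\sigma,L}}\|\le Ce^{-L\ell s_i'}$, with $C$ independent of $\sigma$ and $L$. Thus $S_i(w^{\sigma,L})\ge s_i'-C'/L$. Take $\omega'=w^{\sigma(L),L}$ with $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Fix a large $N$. Call $(s_1,\dots,s_N)\in\R^N$ \emph{attainable} if some admissible periodic weight has $S_i>s_i$ for all $i\le N$, and put $s_0=0$. A weight with no gap at $j$ satisfies either $S_j=\frac12(S_{j-1}+S_{j+1})$ or $S_j=\infty$. By Proposition \ref{prop:exchange}, an attainable vector therefore remains attainable when $s_j$ is replaced by $\frac12(s_{j-1}+s_{j+1})$, for any $1\le j<N$.

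Start from the attainable vector $(0,\dots,0,s_N)$ with $s_N=S_N(w_0)-1>0$, and perform these replacements cyclically. The entries are nondecreasing, and the $j$-th one never exceeds $js_N/N$. The limit is fixed by every replacement, so it equals $(js_N/N)_j$. Thus $\sup_\omega d_1(\omega)\ge(S_N(w_0)-1)/N$. The right side tends to infinity with $N$, because $d_i(w_0)\to\infty$.
\end{proof}

\section{Blow-down and construction of the hypersurface}

\subsection{Convex hypersurfaces over the orthant}

Let $f$ be smooth and positive on $X$, with $D^2f<0$, and suppose that it extends continuously by zero to $\partial X$. Assume also that $f=o(|x|)$ at infinity and that $f(Rx)\to\infty$ as $R\to\infty$, for each $x\in X$. Define
\[
M_f=\big\{(x,z)\in X\times\R^{q+1}:\ \sqrt{1+|z|^2}=f(x)\big\}.
\]
The function $\sqrt{1+|z|^2}-f(x)$ has positive definite Hessian and no critical point. So $M_f$ is a smooth hypersurface of $\R^{n+1}$ with positive definite second fundamental form. It is closed, hence complete, and it bounds a convex set.

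Let $\pi(x,z)=x$, $\Omega_R=M_f\cap\pi^{-1}(B_R)$ and $H_R=\sup_{B_R}f$. Note that $H_R=o(R)$.

\begin{lemma}\label{lem:dist}
Any $p,p'\in\Omega_R$ are joined in $\Omega_{R+H_R}$ by a curve of length at most $|\pi p-\pi p'|+6H_R$. Consequently the asymptotic cone of $M_f$ is $\overline X$.
\end{lemma}

\begin{proof}
Starting from $p$, increase $|z|$ to $H_R$. Then move $x$ along the segment to $\pi p'$, rotate $z$, and decrease $|z|$ to reach $p'$. This curve avoids the interior of the convex set and stays within distance $H_R$ of that set. Its nearest point projection is the required curve.

The second assertion follows because $\pi$ is $1$-Lipschitz and the sets $R^{-1}\pi(M_f)=R^{-1}\{f\ge1\}$ converge to $\overline X$.
\end{proof}

\subsection{Blow-down}

\begin{proposition}\label{prop:blowdown}
Let $\omega$ be admissible and periodic with $d_1(\omega)>D+1$. Let $f$ be as above, with $f=\omega^{1/q}$ for large $|x|$. Then there is $\Lambda>1$ such that, for every sufficiently large power $R$ of $\Lambda$ and every bounded harmonic function $U$ on $\Omega_{\Lambda R}$,
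\[
\osc_{\Omega_R}U\le\Lambda^{-D}\osc_{\Omega_{\Lambda R}}U .
\]
\end{proposition}

\begin{proof}
{\bf Step 1: the limiting equation.} Let $\ell$ be the period of $\omega$, and let $u$ be $\omega$-harmonic on $B_{2e^{l\ell}}$. Moser's estimate, the spectral radius formula and Caccioppoli's inequality give, in turn,
\[
\osc_{B_1}u\le C\|[u]_\ell\|\le Ce^{-(D+1)l\ell}\|[u]_{l\ell}\|\le Ce^{-(D+1)l\ell}\osc_{B_{2e^{l\ell}}}u .
\]
Fix $l$ so large that $\Lambda=e^{(l+1)\ell}$ satisfies
\begin{equation}\label{eq:model}
\osc_{B_1}u\le\tfrac12\Lambda^{-D}\osc_{B_{2e^{l\ell}}}u
\end{equation}
for all such $u$. Note that $2e^{l\ell}<\Lambda$.

{\bf Step 2: compactness.} Suppose that the proposition fails for this $\Lambda$. Then there are powers $R_i\to\infty$ of $\Lambda$ and harmonic functions $0\le U_i\le1$ on $\Omega_{\Lambda R_i}$ with $\osc_{\Omega_{R_i}}U_i>\Lambda^{-D}$. For each $\Lambda'<\Lambda$, the Cheng--Yau estimate gives $|\nabla U_i|\le C/R_i$ on $\Omega_{\Lambda'R_i}$. By Lemma \ref{lem:dist},
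\[
|U_i(p)-U_i(p')|\le CR_i^{-1}|\pi p-\pi p'|+o(1)\qquad\text{on }\Omega_{\Lambda'R_i}.
\]

Let $u_i(x)$ be the mean of $U_i$ over the sphere $\pi^{-1}(R_ix)\cap M_f$. A subsequence of $u_i$ converges to a function $0\le u\le1$ that is Lipschitz on each $B_{\Lambda'}$. Moreover $U_i-u(\pi/R_i)\to0$ uniformly on $\Omega_{R_i}$, so $\osc_{B_1}u\ge\Lambda^{-D}$. It suffices to prove that $u$ is $\omega$-harmonic, since this contradicts \eqref{eq:model}.

{\bf Step 3: passing to the limit.} As in \cite[Section 4]{CL}, we split the flux into a part on which the coefficients converge and a part of small weighted measure. For $\varphi\in C_c^\infty(\{|x|<\Lambda\})$ we have
\begin{equation}\label{eq:weak}
R_i^{2-\nu}\int_{M_f}\big\langle\nabla U_i,\nabla\big(\varphi(\pi/R_i)\big)\big\rangle=0 .
\end{equation}

Let $X_\delta=\{x:\min_ax_a\ge\delta\}$. Over $R_i(X_\delta\cap B_\Lambda)$ the metric is $dx^2+d\varrho^2+\varrho^2g_{\mathbb S^q}$, where $\varrho=\sqrt{f^2-1}$. On this set $|\nabla\varrho|\to0$ and $R_i^{-q\alpha}\varrho(R_ix)^q\to\omega(x)$ uniformly. The $u_i$ are uniformly Lipschitz on $X_\delta\cap\operatorname{supp}\varphi$. Hence this part of \eqref{eq:weak} tends to $|\mathbb S^q|\int_{X_\delta}\omega\nabla u\cdot\nabla\varphi$.

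The remaining part of $\Omega_{\Lambda R_i}$ lies in $k$ convex sets, each congruent to
\[
[0,\delta R_i]\times[0,\Lambda R_i]^{k-1}\times\{|z|\le H\},\qquad H\le CR_i^\alpha .
\]
The area of a convex hypersurface inside a convex body is at most the area of the boundary of that body. So the remaining part has volume at most
\[
C\big(\delta R_i^kH^q+R_i^{k-1}H^{q+1}\big)\le\big(C\delta+o(1)\big)R_i^\nu ,
\]
and it contributes at most $C\delta+o(1)$ to \eqref{eq:weak}. Letting $i\to\infty$ and then $\delta\to0$ gives $\int\omega\nabla u\cdot\nabla\varphi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

By Theorem \ref{thm:large}, choose admissible periodic weights $\omega_D$ with $d_1(\omega_D)>D+1$ for $D=1,2,\dots$. Put $\omega_0=w_0$ and $f_0=w_0^{1/q}$. We construct radii $R_D\to\infty$ and admissible functions $f_D$ such that, for $D\ge1$:
\begin{enumerate}
\item[(a)] $f_D=f_{D-1}$ on $B_{R_D}$, and $f_D=\omega_D^{1/q}$ for large $|x|$;
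\item[(b)] $|x|^{-1/D}\le f_D/f_0\le|x|^{1/D}$ for $|x|\ge R_D$;
\item[(c)] every bounded harmonic function $U$ on $\Omega_{R_{D+1}}\subset M_{f_D}$ satisfies
\[
\osc_{\Omega_{R_{D+1}}}U\ge R_{D+1}^{D-1}\osc_{\Omega_{R_1}}U .
\]
\end{enumerate}

Take $R_1$ so large that $\Omega_{R_1}\subset M_{f_0}$ is nonempty. In general, take $R_D$ so large that $f_{D-1}=\omega_{D-1}^{1/q}$ outside $B_{R_D}$, and that both $\omega_{D-1}^{1/q}$ and $\omega_D^{1/q}$ satisfy the bounds in (b). A slow interpolation \eqref{eq:interp} outside $B_{R_D}$ then defines $f_D$, and (a) and (b) hold.

Iterating Proposition \ref{prop:blowdown} on $M_{f_D}$ gives $\osc_{\Omega_R}U\ge c_DR^D\osc_{\Omega_{R_1}}U$ for all large powers $R$ of the corresponding $\Lambda$. So (c) holds if $R_{D+1}$ is a large enough power of $\Lambda$. This is compatible with the requirements of the next step.

Let $f=\lim f_D$ and $M=M_f$. By (a), $f=f_D$ on $B_{R_{D+1}}$, and by (b), $f=f_0|x|^{o(1)}$ at infinity. Thus Lemma \ref{lem:dist} applies. It gives assertion (1), and it shows that $\Omega_R\subset B(p,2R)$ for large $R$. Moreover
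\[
\operatorname{vol}\Omega_R\ge|\mathbb S^q|\int_{B_R\cap\{f>1\}}(f^2-1)^{q/2}\,dx\ge R^{\nu-o(1)} ,
\]
which gives (2), since $\nu>n-\varepsilon$.

Finally let $U$ be a nonconstant harmonic function on $M$. By unique continuation, $\osc_{\Omega_{R_1}}U>0$. By (c),
\[
\osc_{B(p,2R_{D+1})}U\ge R_{D+1}^{D-1}\osc_{\Omega_{R_1}}U\qquad\text{for all large }D .
\]
So $U$ does not have polynomial growth. \qed

\begin{remark}
The computation in Step 3 of Proposition \ref{prop:blowdown} shows that $M_{f_0}$ has a unique renormalized limit measure, a multiple of $w_0\,dx$, which is conic of power $\nu$. By Xu's theorem, $M_{f_0}$ carries nonconstant harmonic functions of polynomial growth. It has the same dimension, asymptotic cone and volume growth exponent as $M$. These data therefore do not determine whether such functions exist.
\end{remark}

\section{Completion of the proof of Theorem \ref{thm:A}}

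We go through the possible asymptotic cones of a nonnegatively curved manifold $M^n$.

\subsection{The cone is a ray}

This case is contained in \cite{K,C}, and we recall the short argument. Here $\operatorname{diam}\partial B(p,R)=o(R)$. For a harmonic function $u$, the maximum principle and the Cheng--Yau estimate give
\[
\osc_{B(p,R)}u=\osc_{\partial B(p,R)}u\le o(1)\osc_{B(p,4R)}u .
\]
Hence a nonconstant harmonic function grows faster than every power of $R$.

\subsection{The cone is a line}

In this case $M$ splits off a line by Toponogov's theorem. The linear coordinate is a nonconstant harmonic function of linear growth. Together with the ray, this exhausts the case $k=1$.

\subsection{The cone has dimension at least two}

For $k=2$, Theorem \ref{thm:B} gives an affirmative answer to {\bf Q}. For each $k\ge3$, Theorem \ref{thm:C} gives a counterexample. This proves the first assertion of Theorem \ref{thm:A}.

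When $n=3$, the only case not yet covered is $k=3$. The volume growth is then maximal, so the limit measure is a multiple of the Hausdorff measure and Xu's theorem applies. This proves the second assertion. \qed

\end{document}
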